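\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,eucal}
\usepackage{tikz-cd}
\usepackage{hyperref}

\calclayout

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\ot}{\otimes}
\newcommand{\rarrow}{\longrightarrow}
\newcommand{\larrow}{\longleftarrow}
\newcommand{\bu}{{\scriptscriptstyle\bullet}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}

\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\sG}{\mathsf G}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sN}{\mathsf N}
\newcommand{\sP}{\mathsf P}
\newcommand{\Hot}{\mathsf{Hot}}
\newcommand{\wHot}{\widehat{\mathsf{Hot}}}
\newcommand{\wD}{\widehat{\mathsf D}}

\newcommand{\boR}{\mathbb R}
\newcommand{\boL}{\mathbb L}
\newcommand{\boZ}{\mathbb Z}

\newcommand{\bb}{{\mathsf{b}}}
\newcommand{\co}{{\mathsf{co}}}
\newcommand{\ctr}{{\mathsf{ctr}}}
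\newcommand{\abs}{{\mathsf{abs}}}
\newcommand{\rop}{{\mathrm{op}}}
\newcommand{\modl}{{\operatorname{\mathsf{--mod}}}}

\newcommand{\Section}[1]{\bigskip\section{#1}\medskip}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Laurent complexes \\ and pseudo-derived equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 A theorem of Positselski associates with a pseudo-dualizing complex
of bimodules and a pair of corresponding classes of modules
triangulated equivalences between nine kinds of conventional and exotic
derived categories.
 We give a short self-contained proof.
 The idea is to let the morphisms of bicomplexes be Laurent series in
the resolution degree.
 The absolute derived category then embeds into a triangulated category
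in which ordinary projective and injective resolutions compute
the morphisms, and the two derived functors are constructed and
compared by the textbook argument.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
\medskip

\subsection{{}}
 Let $L^\bu$ be a pseudo-dualizing (or ``semi-dualizing'') complex of
bimodules over associative rings $A$ and~$B$.
 The adjoint functors $\boR\Hom_A(L^\bu,{-})$ and $L^\bu\ot_B^\boL{-}$
need not be inverse to each other on the derived categories of all
modules, but they are so on the bounded derived Bass and Auslander
classes~\cite{AF,Chr}.
 Positselski extended this equivalence to unbounded complexes.
 For any pair of \emph{corresponding classes} $\sE\subset A\modl$ and
$\sF\subset B\modl$, the main theorem of his
paper~\cite[Theorem~4.2]{Pps} provides triangulated equivalences
\begin{equation} \label{main-equivalence}
 \sD^\star(\sE)\simeq\sD^\star(\sF), \qquad
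 \star=\bb,\ +,\ -,\ \varnothing,\ \abs+,\ \abs-,\ \abs,\ \co,\ \ctr.
\end{equation}
 In the last two cases, both classes are assumed to be closed under
direct sums or products, respectively.
 Rickard's equivalence for a two-sided tilting complex~\cite{Ric} and
the Iyengar--Krause equivalence for a dualizing complex~\cite{IK} are
the two extreme examples.
 The aim of this paper is to give a simpler proof
of~\eqref{main-equivalence}, under the same assumptions and with
the same functors.

\subsection{{}}
 It is clear what the functors should do to an object.
 One resolves a complex termwise, applies $L^\bu\ot_B{-}$ or
$\Hom_A(L^\bu,{-})$, replaces the result with a bicomplex having
finitely many rows and terms in the desired class, and totalizes.
 The difficulty lies in the last step, which mixes the resolution degree
with the degree of the original complex.
 One has to show that the recipe is functorial on a Verdier quotient
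category, and that the second recipe undoes the first one, even though
it is applied to the total complex and not to the bicomplex.

 In~\cite{Pps} this is the task of a long appendix.
 Derived functors are first constructed between the bounded derived
categories of the exact categories of complexes.
 Next, following Efimov~\cite[Proposition~A.3]{Ef}, the absolute derived
category is presented as a quotient of such a category, by means of
the comparison between two constructions of the stable category of
a Frobenius category.
 Finally, the functors and their adjunction are descended to
the quotients.
 Several results on resolving subcategories and finite resolutions are
imported from~\cite{Pcosh,Pmgm}.
 The sequels~\cite{Ppc,Ptors} follow the same plan, and we know of no
other proof.

\subsection{{}}
 We avoid this descent by making every bicomplex with finitely many rows
\emph{isomorphic} to its total complex from the outset.
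 For this purpose, a morphism of bicomplexes is allowed to be a series
$\sum_{k\le N}f_k$, where $f_k$~changes the resolution degree by~$k$.
 Inverting the columnwise quasi-isomorphisms, we obtain a triangulated
category $\wD(R)$ for every ring~$R$, and a diagram
$$
\begin{tikzcd}
\sD^\abs(\sE) \arrow[d, tail]
\arrow[rr, Leftrightarrow, no head, no tail] &&
\sD^\abs(\sF) \arrow[d, tail] \\
\wD(A) && \wD(B)
\end{tikzcd}
$$

 The upper bound on~$k$ does two jobs.
 It provides a leading term on which to run an induction, so projective
and injective resolutions compute the morphisms in~$\wD(R)$
(Lemma~\ref{orthogonality}).
 It also forces a morphism from a projective resolution to a complex
to involve only finitely many rows, so the vertical arrows are fully
faithful (Proposition~\ref{embedding}).
 After that, the derived functors are defined in the classical way, and
the adjunction morphisms are checked column by column.
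 This gives the horizontal equivalence.
 The remaining eight equivalences are obtained from it by passing to
subcategories and quotients.

\subsection{{}}
 Here is what we take from earlier work.
 The theorem and the recipe for the functors on objects are
Positselski's.
 Lemma~\ref{truncation} is the standard independence property of
the resolution dimension (cf.~\cite[Corollary~A.5.2]{Pcosh}).
 Lemma~\ref{modules} is~\cite[Lemma~4.1]{Pps}; we prove it by combining
the usual evaluation isomorphisms~\cite{AF,Chr}, \cite[Lemma~3.2]{Pps}
with the way-out argument of~\cite[Section~I.7]{Har}.
 Our Laurent complexes are a variant of the twisted complexes of Bondal
and Kapranov~\cite{BK} (see~\cite{AL} for other unbounded variants).
 The complex of morphisms appearing in Proposition~\ref{embedding} is
the one defining the $\Ext$ of the second kind~\cite{HMS},
\cite[Section~2]{PP}, and formula~\eqref{colimit-formula} is analogous
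to the description of Tate cohomology as a limit over
syzygies~\cite{Buch}.
 What we believe to be new is the category $\wD(R)$ and its use in place
of the appendix to~\cite{Pps}.
 That appendix treats general exact categories, which we do not attempt.

 None of these results is assumed below.
 We only use the basic theory of resolutions, derived categories of
modules, and Verdier quotients, together with the fact that the homotopy
category of a DG-category with shifts and cones is
triangulated~\cite{BK}.
 As in~\cite{Pps}, Verdier quotients are formed in a larger universe
when necessary.

\Section{Corresponding Classes}

 We begin with the definitions from~\cite[Sections~1, 3, and~4]{Pps}.
 Let $\sG$ be a class of modules closed under extensions.
 A complex in $\sG$ is \emph{exact} if it has no cohomology and its
modules of cocycles belong to~$\sG$.
 The thick subcategory of the homotopy category $\Hot(\sG)$ generated by
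the exact complexes consists of the \emph{acyclic} ones.
 When $\sG$ is closed under direct sums, the \emph{coacyclic} complexes
form the smallest thick subcategory closed under direct sums and
containing the totalizations of short exact sequences of complexes.
 The \emph{contraacyclic} complexes are defined similarly using products.

 Let $\#$ be one of the boundedness conditions $\bb$, $+$, $-$,
or~$\varnothing$.
 Denote by $\sD^{\abs\#}(\sG)$ the quotient of $\Hot^\#(\sG)$ by
the thick subcategory generated by the totalizations of short exact
sequences of $\#$-bounded complexes.
 Then $\sD^\#(\sG)$ is the quotient of $\sD^{\abs\#}(\sG)$ by
the acyclic complexes, while $\sD^\co(\sG)$ and $\sD^\ctr(\sG)$ are
the quotients of $\sD^\abs(\sG)$ by the coacyclic and the contraacyclic
ones.
 Each of these three properties of a complex depends only on its
isomorphism class in $\sD^\abs(\sG)$.

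 Throughout the paper, $L^\bu$ is a \emph{pseudo-dualizing complex}.
 This means a finite complex of $A$-$B$-bimodules such that, in
the numbering of~\cite{Pps},
\begin{enumerate}
\item[(ii)] there are quasi-isomorphisms ${}'\!L^\bu\rarrow L^\bu$ over
$A$ and ${}''\!L^\bu\rarrow L^\bu$ over $B^\rop$ whose sources are
bounded above complexes of finitely generated projective modules;
\item[(iii)] the homothety maps $B\rarrow\Hom_A({}'\!L^\bu,L^\bu)$ and
$A\rarrow\Hom_{B^\rop}({}''\!L^\bu,L^\bu)$ are quasi-isomorphisms.
\end{enumerate}
 We also fix \emph{corresponding classes} $\sE\subset A\modl$ and
$\sF\subset B\modl$.
 These are full subcategories such that, for some integer $n\ge0$,
\begin{enumerate}
\item[(I)] $\sE$ contains the injective modules and is closed under
extensions and cokernels of monomorphisms;
\item[(II)] $\sF$ contains the projective modules and is closed under
extensions and kernels of epimorphisms;
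\item[(III)] for $E\in\sE$, the object $\boR\Hom_A(L^\bu,E)$ is
isomorphic in $\sD(B\modl)$ to a complex in $\sF$ situated in
the degrees $[-n,n]$;
\item[(IV)] for $F\in\sF$, the object $L^\bu\ot_B^\boL F$ is
isomorphic in $\sD(A\modl)$ to a complex in $\sE$ situated in
the degrees $[-n,n]$.
\end{enumerate}
 The intervals in~\cite{Pps} are $[-l_2,l_1]$ and $[-l_1,l_2]$; take
$n=\max(l_1,l_2,0)$.
 We write $\tau$ for the canonical truncations and $\sigma$ for
the silly ones.

\begin{lem} \label{truncation}
\textup{(a)} If a bounded below complex of injective $A$-modules $J^\bu$
is quasi-isomorphic to a complex in\/ $\sE$ situated in the degrees
$[-n,n]$, then the terms of $\tau_{\le n}J^\bu$ belong to\/~$\sE$. \par
\textup{(b)} If a bounded above complex of projective $B$-modules
$P^\bu$ is quasi-isomorphic to a complex in\/ $\sF$ situated in
the degrees $[-n,n]$, then the terms of $\tau_{\ge-n}P^\bu$ belong
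to\/~$\sF$.
\end{lem}

\begin{proof}
 Part~(b): let $F^\bu$ be the complex in~$\sF$.
 There is a quasi-isomorphism $P^\bu\rarrow F^\bu$, and it induces
a quasi-isomorphism $\tau_{\ge-n}P^\bu\rarrow F^\bu$.
 The cone of the latter is a finite exact sequence of modules which
starts with $P^{-n}/dP^{-n-1}$ and has all its other terms in~$\sF$.
 Applying~(II) from right to left, we see that the first term is
in~$\sF$, too.
 Part~(a) is dual.
\end{proof}

\begin{lem} \label{modules}
\textup{(a)} For $E\in\sE$, the counit
$L^\bu\ot_B^\boL\boR\Hom_A(L^\bu,E)\rarrow E$ is invertible in\/
$\sD(A\modl)$. \par
\textup{(b)} For $F\in\sF$, the unit
$F\rarrow\boR\Hom_A(L^\bu,\,L^\bu\ot_B^\boL F)$ is invertible in\/
$\sD(B\modl)$.
\end{lem}

\begin{proof}
 Suppose first that $E$ is injective and $F$ is projective.
 Then the two compositions of derived functors are computed by
the complexes
\begin{align*}
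 {}''\!L^\bu\ot_B\Hom_A(L^\bu,E)&\simeq
 \Hom_A(\Hom_{B^\rop}({}''\!L^\bu,L^\bu),E), \\
 \Hom_A({}'\!L^\bu,\,L^\bu\ot_BF)&\simeq
 \Hom_A({}'\!L^\bu,L^\bu)\ot_BF,
\end{align*}
where the isomorphisms hold by~(ii) and the finiteness of~$L^\bu$.
 The counit and the unit are the images of the quasi-isomorphisms
in~(iii) under the exact functors $\Hom_A({-},E)$ and ${-}\ot_BF$.
 So they are invertible.

 Part~(a): put $\Theta=L^\bu\ot_B^\boL\boR\Hom_A(L^\bu,{-})$.
 By~(III) and~(IV), this functor takes any module from $\sE$ to
a complex with cohomology in the degrees $[-2n,2n]$.
 Let $J^\bu$ be an injective coresolution of~$E$.
 Its modules of cocycles $Z^m$ belong to $\sE$ by~(I), and there are
distinguished triangles
$$
 Z^m[-m]\rarrow E\rarrow\sigma_{<m}J^\bu\rarrow Z^m[-m+1].
$$
 The counit is invertible for the finite complex of injectives
$\sigma_{<m}J^\bu$.
 Neither $Z^m[-m]$ nor $\Theta(Z^m)[-m]$ has cohomology in the degrees
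below $m-2n$.
 Hence $\Theta(E)\rarrow E$ is an isomorphism on the cohomology in
the degrees below $m-2n-1$, and $m$~is arbitrary.
 Part~(b) follows in the same way from the triangles
$\sigma_{>-m}P^\bu\rarrow F\rarrow Z_m[m]$, where $P^\bu$ is
a projective resolution of $F$ and $Z_m\in\sF$ are its syzygies.
\end{proof}

\Section{Laurent Complexes}

 Let $R$ be a ring.
 A \emph{bicomplex} is a family of $R$-modules $X=(X^{p,i})_{p,i\in\boZ}$
with anticommuting differentials $d'$ and~$d''$ of the bidegrees $(1,0)$
and $(0,1)$.
 It has \emph{rows} $X^{p,\bu}$ and \emph{columns} $X^{\bu,i}$.
 Up to signs, $X$ is a complex of rows indexed by~$p$, and it is in this
sense that we speak of its truncations and call it finite, bounded
above, or bounded below.
 Accordingly, a \emph{quasi-isomorphism} of bicomplexes is a morphism
which is a quasi-isomorphism on every column.
 An ordinary complex is viewed as a bicomplex situated in the row $p=0$.

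 Every $\#$-bounded complex is a quotient of a $\#$-bounded contractible
complex of projective modules.
 So the usual construction of resolutions applies in the abelian
category of $\#$-bounded complexes.
 It shows that, if the rows of $X$ are $\#$-bounded and its columns have
no cohomology in the degrees $p>c$, then there is a quasi-isomorphism
$P\rarrow X$ such that $P^{p,\bu}=0$ for $p>c$ and all the rows of $P$
are $\#$-bounded contractible complexes of projective modules.
 We call $P$ a \emph{projective resolution} of~$X$.
 \emph{Injective resolutions} $X\rarrow J$ are defined and constructed
dually.

\medskip

 Let $X$ and $Y$ be bigraded $R$-modules.
 An \emph{operator} $f\colon X\rarrow Y$ of degree~$m$ is a formal
series
$$
 f=\sum_{k\le N}f_k, \qquad
 f_k=\bigl(X^{p,i}\rarrow Y^{p+k,\,i+m-k}\bigr)_{p,i\in\boZ},
$$
where the integer $N$ depends on~$f$ and each $f_k$ is a family of
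$R$-linear maps.
 Operators are composed like Laurent series: the sum
$(gf)_k=\sum_jg_jf_{k-j}$ is finite.

 A \emph{Laurent complex} is a bigraded module with an operator~$d$ of
degree~$1$ such that $d^2=0$.
 For example, a bicomplex is a Laurent complex with $d_1=d'$, \
$d_0=d''$, and no other components.
 With the differential $\partial f=df-(-1)^mfd$ on the operators,
Laurent complexes form a DG-category.
 It has shifts and cones: one puts $X[1]^{p,i}=X^{p+1,i}$ with
the differential~$-d$, and endows $X[1]\oplus Y$ with the usual matrix
differential.
 So its homotopy category $\wHot(R)$ is triangulated.
 It contains $\Hot(R\modl)$ as a full triangulated subcategory.

 If $X$ is a finite bicomplex, then the identity maps of the modules
$X^{p,i}$ define an invertible closed operator of degree~$0$
\begin{equation} \label{totalization}
 X\simeq\Tot X,
\end{equation}
which moves the row~$p$ into the row~$0$ by its component with $k=-p$.

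 Let $\sN\subset\wHot(R)$ be the thick subcategory generated by
the bicomplexes with exact columns, and put
$$
 \wD(R)=\wHot(R)/\sN.
$$
 The cone of a quasi-isomorphism of bicomplexes has exact columns, so
quasi-isomorphisms are invertible in $\wD(R)$.

\begin{lem} \label{orthogonality}
\textup{(a)} A bounded below bicomplex of injective modules $J$ is right
orthogonal to\/~$\sN$.
 Hence\/ $\Hom_{\wHot(R)}(X,J)=\Hom_{\wD(R)}(X,J)$ for all~$X$. \par
\textup{(b)} A bounded above bicomplex of projective modules $P$ is left
orthogonal to\/~$\sN$.
 Hence\/ $\Hom_{\wHot(R)}(P,X)=\Hom_{\wD(R)}(P,X)$ for all~$X$.
\end{lem}

\begin{proof}
 Part~(b): let $Y$ be a bicomplex with exact columns and
$f=\sum_{k\le N}f_k\colon P\rarrow Y$ be a closed operator of degree~$m$.
 The leading component of the equation $\partial f=0$ is
$d'f_N=(-1)^mf_Nd'$.
 Thus, up to signs and shifts, $f_N$~is a family of chain maps from
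the columns of $P$ to the columns of~$Y$.
 A chain map from a bounded above complex of projectives to an exact
complex is null-homotopic.
 So there is an operator $h_{N-1}$ of degree $m-1$, with the single
component $k=N-1$, such that $f_N=d'h_{N-1}+(-1)^mh_{N-1}d'$.
 The closed operator $f-\partial h_{N-1}$ only has components with
$k\le N-1$.
 Repeating this step, we obtain an operator $h=\sum_{k<N}h_k$ with
$\partial h=f$.
 This proves the orthogonality, and the second assertion is a general
property of Verdier quotients.

 Part~(a) is proved by the same induction, since a chain map from
an exact complex to a bounded below complex of injectives is
null-homotopic.
\end{proof}

\begin{prop} \label{embedding}
 For any boundedness condition\/~$\#$, viewing complexes as bicomplexes
defines fully faithful triangulated functors \par
\textup{(a)} $\sD^{\abs\#}(\sE)\rarrow\wD(A)$; \par
\textup{(b)} $\sD^{\abs\#}(\sF)\rarrow\wD(B)$.
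\end{prop}

\begin{proof}
 By~\eqref{totalization}, the totalization of a short exact sequence of
complexes belongs to~$\sN$.
 So the functors are well-defined.
 We prove part~(b); part~(a) is dual.

 Let $F^\bu$ and $G^\bu$ be $\#$-bounded complexes in~$\sF$.
 Choose a projective resolution $P\rarrow F^\bu$ with $\#$-bounded rows
situated in the degrees $p\le0$, and put $P_m=\tau_{\ge-m}P$ for $m\ge0$.
 By~(II), the terms of $P_m$ belong to~$\sF$, and we have $P_0=F^\bu$.
 The kernel of the surjection $\Tot P_m\rarrow\Tot P_{m-1}$ is the cone
of the identity map of a $\#$-bounded complex in~$\sF$.
 So this surjection is invertible in $\sD^{\abs\#}(\sF)$, and hence so is
the composition $s_m\colon\Tot P_m\rarrow F^\bu$.

 The component~$f_k$ of an operator $f\colon P\rarrow G^\bu$ can be
nonzero only on the row $p=-k$.
 Therefore $f$~vanishes on the rows with $p\ll0$, and factors uniquely
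through $P_m$ for $m$~large enough.
 This applies to operators of every degree.
 Using Lemma~\ref{orthogonality}(b) and~\eqref{totalization}, we get
\begin{equation} \label{colimit-formula}
\begin{split}
 \Hom_{\wD(B)}(F^\bu,G^\bu)&\simeq\Hom_{\wHot(B)}(P,G^\bu) \\
 &\simeq\varinjlim\nolimits_m\Hom_{\Hot(\sF)}(\Tot P_m,G^\bu).
\end{split}
\end{equation}
 Here the class of $g\colon\Tot P_m\rarrow G^\bu$ corresponds to
the fraction $gs_m^{-1}$, so our functor is full.
 If a chain map $f\colon F^\bu\rarrow G^\bu$ vanishes in $\wD(B)$, then
$fs_m$ is null-homotopic for some~$m$ by~\eqref{colimit-formula}, and so
$f$~vanishes in $\sD^{\abs\#}(\sF)$.
 Every morphism in $\sD^{\abs\#}(\sF)$ is the composition of
an isomorphism and a chain map, so the functor is faithful.
\end{proof}

 From now on we identify these absolute derived categories with their
essential images.
 In particular, $\sD^{\abs\#}(\sE)\subset\sD^\abs(\sE)\subset\wD(A)$ are
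full triangulated subcategories, and similarly for~$\sF$.

\Section{Triangulated Equivalences}

 Extend the functors $\Phi=L^\bu\ot_B{-}$ and $\Psi=\Hom_A(L^\bu,{-})$
to Laurent complexes by letting the grading of $L^\bu$ contribute
to the first index:
$$
 (\Phi X)^{p,i}=\bigoplus\nolimits_aL^a\ot_BX^{p-a,i}, \qquad
 (\Psi Y)^{p,i}=\bigoplus\nolimits_a\Hom_A(L^a,Y^{p+a,i}).
$$
 The differentials and the action on operators are given by the usual
formulas, with the sign rule for the total degree.
 The sums are finite, and the tensor-Hom adjunction preserves
the index~$k$ of the components of an operator.
 So $\Phi$ and $\Psi$ are adjoint DG-functors, and they induce adjoint
triangulated functors between $\wHot(B)$ and $\wHot(A)$.
 They take bicomplexes to bicomplexes, acting on each column in
the usual way (up to signs).

 All the arguments in this section have mirror images.
 These are obtained by reversing the arrows and both gradings, and
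interchanging $(B,\sF,\Phi)$ with $(A,\sE,\Psi)$, projectives with
injectives, and direct sums with products.
 The definition of an operator is invariant under this reversal, and
the results above come in dual pairs.

 Let $F^\bu$ be a complex in~$\sF$.
 Choose a projective resolution $P\rarrow F^\bu$ situated in the rows
$p\le0$.
 The $i$-th column of $\Phi P$ represents $L^\bu\ot_B^\boL F^i$, so
by~(IV) its cohomology lies in the degrees $[-n,n]$.
 Choose an injective resolution $\Phi P\rarrow J$ situated in the rows
$p\ge-n$.
 On the $i$-th column, the adjoint morphism $P\rarrow\Psi J$ represents
the unit $F^i\rarrow\boR\Hom_A(L^\bu,\,L^\bu\ot_B^\boL F^i)$, which is
invertible by Lemma~\ref{modules}(b).
 Thus we have four quasi-isomorphisms of bicomplexes
\begin{equation} \label{four-quasi-isomorphisms}
 F^\bu\larrow P\rarrow\Psi J, \qquad
 \Phi P\rarrow J\larrow\tau_{\le n}J.
\end{equation}
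 By~(IV) and Lemma~\ref{truncation}(a),
$$
 T(F^\bu)=\Tot\tau_{\le n}J
$$
is a complex in~$\sE$.
 It is isomorphic to $\Phi P$ in $\wD(A)$.
 If $F^\bu$ is $\#$-bounded, then the rows of $P$ and $J$ can be chosen
$\#$-bounded, and $T(F^\bu)$ is $\#$-bounded as well.

\begin{prop} \label{absolute}
 The functors $\Phi$ and\/ $\Psi$ induce mutually inverse triangulated
equivalences
$$
 \boL\Phi\colon\sD^\abs(\sF)\rarrow\sD^\abs(\sE) \quad\text{and}\quad
 \boR\Psi\colon\sD^\abs(\sE)\rarrow\sD^\abs(\sF),
$$
with\/ $\boL\Phi(F^\bu)\simeq T(F^\bu)$.
\end{prop}

\begin{proof}
 Let $\sP\subset\wHot(B)$ be the full triangulated subcategory of
the objects that are left orthogonal to $\sN$ and whose images in
$\wD(B)$ belong to $\sD^\abs(\sF)$.
 The functor $\sP\rarrow\sD^\abs(\sF)$ is fully faithful by
orthogonality, and it is essentially surjective by
Lemma~\ref{orthogonality}(b).
 Define $\boL\Phi$ as the composition
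$$
 \sD^\abs(\sF)\simeq\sP\overset\Phi\rarrow\wHot(A)\rarrow\wD(A).
$$
 It takes $F^\bu$ to $\Phi P\simeq T(F^\bu)$, so its image lies in
$\sD^\abs(\sE)$.
 The mirror construction provides a subcategory $\sJ\subset\wHot(A)$,
right orthogonal to $\sN$ and equivalent to $\sD^\abs(\sE)$, and
the functor $\boR\Psi$.

 For $X\in\sP$ and $Y\in\sJ$ we have
\begin{align*}
 \Hom_{\wD(A)}(\Phi X,Y)&=\Hom_{\wHot(A)}(\Phi X,Y) \\
 &\simeq\Hom_{\wHot(B)}(X,\Psi Y)=\Hom_{\wD(B)}(X,\Psi Y).
\end{align*}
 So $\boL\Phi$ is left adjoint to $\boR\Psi$.
 In~\eqref{four-quasi-isomorphisms} we have $P\in\sP$ and $J\in\sJ$, and
the unit of this adjunction at $F^\bu$ is represented by
the quasi-isomorphism $P\rarrow\Psi J$.
 Hence the unit is invertible.
 So is the counit, by the mirror argument.
\end{proof}

 It remains to see that this equivalence respects the three classes of
complexes by which one has to take quotients.

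\begin{lem} \label{acyclic}
 The functors\/ $\boL\Phi$ and\/ $\boR\Psi$ preserve acyclicity.
\end{lem}

\begin{proof}
 For a bicomplex $X$, let $Z^iX\subset X^{\bu,i}$ be the kernel
of~$d''$, viewed as a complex with the differential~$d'$.
 If the rows of $X$ are exact, then there are, up to a sign, short exact
sequences of complexes
\begin{equation} \label{cocycles}
 0\rarrow Z^iX\rarrow X^{\bu,i}\rarrow Z^{i+1}X\rarrow0.
\end{equation}
 We will use the following observation.
 Let $X\rarrow Y$ be a quasi-isomorphism of bicomplexes with exact rows.
 Suppose that $H^p(Z^iX)$ and $H^p(Z^iY)$ vanish either for $p\gg0$ or
for $p\ll0$, uniformly in~$i$.
 Then all the maps $Z^iX\rarrow Z^iY$ are quasi-isomorphisms.
 Indeed, the cone $C$ has exact rows and exact columns,
so~\eqref{cocycles} gives $H^p(Z^iC)\simeq H^{p+k}(Z^{i-k}C)$ for all
$k\in\boZ$, and the right-hand side vanishes for a suitable~$k$.

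 By symmetry, it suffices to show that $T(F^\bu)$ is acyclic for any
exact complex $F^\bu$ in~$\sF$.
 The rows of $P$, \,$\Phi P$, and $J$ are contractible.
 So $Z^iP$ is a complex of projectives, $Z^iJ$ is a complex of
injectives, and $Z^i\Phi P=L^\bu\ot_BZ^iP$.
 By the observation, $Z^iP$ is a resolution of the module
$Z^iF^\bu\in\sF$.
 Hence $Z^i\Phi P$ represents $L^\bu\ot_B^\boL Z^iF^\bu$, and has
cohomology in the degrees $[-n,n]$ only.
 Now the observation applies to $\Phi P\rarrow J$, and shows that $Z^iJ$
represents the same object.

 By~(IV) and Lemma~\ref{truncation}(a), the terms of
$\tau_{\le n}Z^iJ$ belong to~$\sE$.
 As $H^{n+1}(Z^iJ)=0$, the sequences~\eqref{cocycles} for $J$ remain
exact after applying~$\tau_{\le n}$.
 This means that every row of $\tau_{\le n}J$ is an exact complex
in~$\sE$.
 The complex $T(F^\bu)$ is built from these finitely many rows by shifts
and cones, so it is acyclic.
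\end{proof}

\begin{lem} \label{co-contra}
\textup{(a)} If\/ $\sE$ and\/ $\sF$ are closed under direct sums, then\/
$\boL\Phi$ and\/ $\boR\Psi$ preserve coacyclicity. \par
\textup{(b)} If\/ $\sE$ and\/ $\sF$ are closed under products, then\/
$\boL\Phi$ and\/ $\boR\Psi$ preserve contraacyclicity.
\end{lem}

\begin{proof}
 By symmetry, it suffices to prove both parts for $\boL\Phi$.
 Given a family of complexes $F_\alpha^\bu$ in~$\sF$, choose
diagrams~\eqref{four-quasi-isomorphisms} with bicomplexes $P_\alpha$
and~$J_\alpha$.
 The bounds on their rows do not depend on~$\alpha$.
 Termwise direct sums and products preserve quasi-isomorphisms, and
commute with the totalization of bicomplexes situated in the rows
$[-n,n]$.

 Part~(a): $\bigoplus P_\alpha$ is a bounded above bicomplex of
projectives quasi-isomorphic to $\bigoplus F_\alpha^\bu$.
 Therefore, in $\wD(A)$,
$$
 \textstyle\boL\Phi\bigl(\bigoplus F_\alpha^\bu\bigr)\simeq
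 \Phi\bigl(\bigoplus P_\alpha\bigr)=\bigoplus\Phi P_\alpha\simeq
 \bigoplus\tau_{\le n}J_\alpha\simeq\bigoplus T(F_\alpha^\bu).
$$
 So the thick subcategory of $\Hot(\sF)$ formed by the complexes with
coacyclic image under $\boL\Phi$ is closed under direct sums.
 It contains the totalizations of short exact sequences, which vanish
in $\sD^\abs(\sF)$.
 Hence it contains all the coacyclic complexes.

 Part~(b): $\prod J_\alpha$ is a bounded below bicomplex of injectives
isomorphic to $\prod T(F_\alpha^\bu)$ in $\wD(A)$.
 Therefore, in $\wD(B)$,
$$
 \textstyle\boR\Psi\bigl(\prod T(F_\alpha^\bu)\bigr)\simeq
 \Psi\bigl(\prod J_\alpha\bigr)=\prod\Psi J_\alpha\simeq
 \prod P_\alpha\simeq\prod F_\alpha^\bu.
$$
 By Proposition~\ref{absolute}, it follows that
$\boL\Phi(\prod F_\alpha^\bu)\simeq\prod T(F_\alpha^\bu)$, and we
conclude as in part~(a).
\end{proof}

 We can now prove~\cite[Theorem~4.2]{Pps}.

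\begin{thm}[Positselski] \label{main-theorem}
 Let $L^\bu$ be a pseudo-dualizing complex of $A$-$B$-bimodules, and
let\/ $\sE\subset A\modl$ and\/ $\sF\subset B\modl$ satisfy
\textup{(I--IV)}.
 Let\/ $\star$ be one of the symbols\/ $\bb$, $+$, $-$, $\varnothing$,
$\abs+$, $\abs-$, $\abs$, $\co$, or\/~$\ctr$.
 If\/ $\star=\co$, assume that\/ $\sE$ and\/ $\sF$ are closed under
direct sums; if\/ $\star=\ctr$, assume that they are closed under
products.
 Then the derived functors\/ $\boR\Psi=\boR\Hom_A(L^\bu,{-})$ and\/
$\boL\Phi=L^\bu\ot_B^\boL{-}$ induce mutually inverse triangulated
equivalences between\/ $\sD^\star(\sE)$ and\/ $\sD^\star(\sF)$.
\end{thm}

\begin{proof}
 The construction $T$ and its mirror image preserve $\#$-boundedness.
 So the equivalence of Proposition~\ref{absolute} restricts to
an equivalence between the full subcategories $\sD^{\abs\#}(\sE)$ and
$\sD^{\abs\#}(\sF)$.
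 This covers $\star=\abs$, $\abs+$, and~$\abs-$.
 By Lemma~\ref{acyclic}, the restricted equivalence identifies
the subcategories of acyclic complexes on the two sides.
 Passing to the quotients, we obtain the cases $\star=\bb$, $+$, $-$,
and~$\varnothing$.
 The cases $\star=\co$ and~$\ctr$ follow in the same way from
Lemma~\ref{co-contra}.
\end{proof}

\begin{rem}
 Our functors are isomorphic to those of~\cite{Pps}.
 Indeed, $T(F^\bu)$ is an instance of the complex
$L^\bu\ot_B^\boL F^\bu$ described in the proof
of~\cite[Theorem~4.2]{Pps}.
 The rows of our resolutions are projective or injective objects in
the category of complexes.
 So a chain map of complexes in $\sF$ lifts first to the bicomplexes $P$
and then, up to a homotopy for~$d'$, to the bicomplexes~$J$.
 Both constructions take the chain map to the totalization of
the induced map on $\tau_{\le n}J$.
 This determines the functor, because $\sD^\star(\sF)$ is a localization
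of the category of complexes and chain maps.
 The same applies to $\boR\Psi$.

 Notice also that the categories $\wD(A)$ and $\wD(B)$ and the functors
$\Phi$ and $\Psi$ do not depend on $\sE$ and~$\sF$.
 So the equivalences of Theorem~\ref{main-theorem} commute with
the functors induced by an inclusion of one pair of corresponding
classes into another.
 In particular, this holds for the minimal and maximal classes, which
define the upper and lower pseudo-derived categories of~\cite{Pps}.
\end{rem}

\bigskip
\begin{thebibliography}{99}
\smallskip

\bibitem{AL}
 R.~Anno, T.~Logvinenko.
   Unbounded twisted complexes.
\texttt{arXiv:2303.11796}

\bibitem{AF}
 L.~L.~Avramov, H.-B.~Foxby.
   Ring homomorphisms and finite Gorenstein dimension.
\textit{Proc.\ London Math.\ Soc.}\ \textbf{75}, \#2, p.~241--270, 1997.

\bibitem{BK}
 A.~I.~Bondal, M.~M.~Kapranov.
   Enhanced triangulated categories.
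\textit{Math.\ USSR Sbornik} \textbf{70}, \#1, p.~93--107, 1991.

\bibitem{Buch}
 R.-O.~Buchweitz.
   Maximal Cohen--Macaulay modules and Tate cohomology.
Math.\ Surveys and Monographs, 262, AMS, Providence, 2021.

\bibitem{Chr}
 L.~W.~Christensen.
   Semi-dualizing complexes and their Auslander categories.
\textit{Trans.\ Amer.\ Math.\ Soc.}\ \textbf{353}, \#5,
p.~1839--1883, 2001.

\bibitem{Ef}
 A.~I.~Efimov.
   Homotopy finiteness of some DG categories from algebraic geometry.
\textit{Journ.\ European Math.\ Soc.}\ \textbf{22}, \#9,
p.~2879--2942, 2020.  \texttt{arXiv:1308.0135}

\bibitem{Har}
 R.~Hartshorne.
   Residues and duality.
Lecture Notes in Math., 20, Springer, 1966.

\bibitem{HMS}
 D.~Husemoller, J.~C.~Moore, J.~Stasheff.
   Differential homological algebra and homogeneous spaces.
\textit{Journ.\ Pure Appl.\ Algebra} \textbf{5}, \#2, p.~113--185, 1974.

\bibitem{IK}
 S.~Iyengar, H.~Krause.
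   Acyclicity versus total acyclicity for complexes over noetherian
rings.
\textit{Documenta Math.}\ \textbf{11}, p.~207--240, 2006.

\bibitem{PP}
 A.~Polishchuk, L.~Positselski.
   Hochschild (co)homology of the second kind~I.
\textit{Trans.\ Amer.\ Math.\ Soc.}\ \textbf{364}, \#10,
p.~5311--5368, 2012.  \texttt{arXiv:1010.0982}

\bibitem{Pcosh}
 L.~Positselski.
   Contraherent cosheaves on schemes.
\texttt{arXiv:1209.2995}

\bibitem{Pmgm}
 L.~Positselski.
   Dedualizing complexes and MGM duality.
\textit{Journ.\ Pure Appl.\ Algebra} \textbf{220}, \#12,
p.~3866--3909, 2016.  \texttt{arXiv:1503.05523}

\bibitem{Pps}
 L.~Positselski.
   Pseudo-dualizing complexes and pseudo-derived categories.
\textit{Rend.\ Sem.\ Mat.\ Univ.\ Padova} \textbf{143}, p.~153--225,
2020.  \texttt{arXiv:1703.04266}

\bibitem{Ppc}
 L.~Positselski.
   Pseudo-dualizing complexes of bicomodules and pairs of t-structures.
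\texttt{arXiv:1907.03364}

\bibitem{Ptors}
 L.~Positselski.
   Pseudo-dualizing complexes of torsion modules and semi-infinite
MGM duality.
\texttt{arXiv:2511.04571}

\bibitem{Ric}
 J.~Rickard.
   Derived equivalences as derived functors.
\textit{Journ.\ London Math.\ Soc.}\ \textbf{43}, \#1, p.~37--48, 1991.

\end{thebibliography}
\end{document}
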